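\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Amal}{\mathrm{Amal}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\restate}[3]{\vskip 2mm\noindent\textbf{#1~\ref{#2}} \emph{#3}}

\title{From Overlapping Geometries to the Absence of\\
Finite Amalgamation Bases for Modular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modular lattices lack the amalgamation property, but each of them
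embeds in an amalgamation base, that is, a lattice over which any two
modular extensions can be amalgamated. Gr\"atzer, J\'onsson and Lakser
proved in 1973 that no nontrivial distributive lattice is such a base.
We show that no nontrivial finite modular lattice is a base either: it
always has two modular extensions, with 65 and 26 new elements, that
have no modular amalgam. We then exclude all nontrivial modular
lattices that are algebraic, are complemented, or lie in a finitely
generated variety, and all nontrivial lattices of subgroups of an
abelian group that have a least element, a greatest element, or a
covering pair.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Amalgamation is the problem of placing two extensions of a structure
inside a third one. In a variety where this is not always possible, one
wants to know over which structures it is. These are the
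\emph{amalgamation bases} of the variety. This paper studies the class
$\Amal(\M)$ of amalgamation bases of the variety $\M$ of modular
lattices.

The subject begins with the theorem of Gr\"atzer, J\'onsson and
Lakser~\cite{GJL} that the distributive lattices form the only
nontrivial subvariety of $\M$ with the amalgamation property. The same
paper shows that $\Amal(\M)$ contains no nontrivial distributive
lattice. On the other hand, $\Amal(\M)$ is large: by a general theorem
of Yasuhara~\cite{Yas}, every modular lattice embeds in one of its
members. That theorem is proved by an infinite closure process and gives
no finite examples. Whether $\Amal(\M)$ has \emph{any} finite member
with more than one element has, as far as we know, remained undecided.

We show that it has none. More generally, \emph{a modular lattice $L$
with more than one element is not an amalgamation base} in each of the
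following cases: (\emph{a}) $L$ has a completely meet-irreducible or a
completely join-irreducible element, as happens when $L$ is finite,
satisfies a chain condition, or is algebraic; (\emph{b}) $L$ is a
subdirect product of lattices of bounded length, as happens when $L$
lies in a variety generated by a finite lattice
(Section~\ref{sec:exposed}). The reason is easy to describe when $L$ is
finite. A projective geometry can be glued on top of $L$ so that a
coatom of $L$ becomes its zero and the greatest element of $L$ becomes
one of its points. We do this once in characteristic $2$ and once in
characteristic $3$. In an amalgam the two geometries would have the same
zero and a common point. Their points need not remain atoms, and the
amalgam may have no covering pairs at all. Nevertheless, the overlap
forces both geometries to embed in the subspace lattice of one vector
space, which is impossible.

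Conditions (\emph{a}) and (\emph{b}) miss lattices such as the atomless
irreducible continuous geometries. To reach them, we use a second
obstruction, in which a non-Desarguesian plane is opposed to several
independent copies of an interval (Section~\ref{sec:replicated}). This
gives a further case: (\emph{c}) $L$ embeds in a complemented modular
lattice or in the subgroup lattice of an abelian group, and $L$ has a
least element, a greatest element, or a covering pair.
Section~\ref{subsec:comparison} compares these results with those
of~\cite{GJL}. The proofs are collected in Appendix~\ref{app:proofs}.
Appendix~\ref{app:linear} shows that the finite obstruction also works
among lattices of permuting equivalence relations.

\section{Formal Preliminaries}
\label{sec:prelim}

We use the standard notions of lattice theory; the facts listed in this
section without a specific source can be found in~\cite{CD,Gra}.
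Lattices are non-empty and have the operations $\vee$ and $\wedge$ only.
Thus, as in~\cite{GJL}, \emph{embeddings need not preserve least or
greatest elements}. A lattice is \emph{nontrivial} iff it has at least
two elements. Its least element, if there is one, is its \emph{zero}.
We write $a\prec b$ when $b$ covers $a$. A chain with $n+1$ elements has
\emph{length} $n$, and the length of a lattice is the supremum of the
lengths of its finite chains. An element $m$ is \emph{completely
meet-irreducible} iff $\{x\mid x>m\}$ has a least element, denoted by
$m^*$. Completely join-irreducible elements are defined dually.

\medskip\noindent\textbf{Amalgams, extensions, and congruences.}
A \emph{modular amalgam} of two extensions $E_1,E_2$ of $L$ is a modular
lattice $K$ with embeddings of $E_1$ and $E_2$ into $K$ that agree on
$L$. The two images may overlap outside $L$. A modular lattice $L$
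belongs to $\Amal(\M)$ iff any two modular extensions of $L$ have a
modular amalgam. This class is closed under taking duals.

In a modular lattice, $z\mapsto z\vee y$ is an isomorphism from
$[x\wedge y,x]$ onto $[y,x\vee y]$, with inverse $z\mapsto z\wedge x$.
We call these maps \emph{transpositions}. We also need the following
facts.
\begin{description}
\item[(L1)] If $K$ is modular, then so are its lattice $\Id(K)$ of
  ideals, ordered by inclusion, and its lattice $\Fil(K)$ of filters,
  ordered by reverse inclusion. Both are extensions of $K$, through
  principal ideals and principal filters.
\item[(L2)] (Hall--Dilworth gluing~\cite{HD}.) Let $L$ and $R$ be
  modular lattices whose intersection is a filter of $L$ and an ideal of
  $R$, with the same order in both. Then $L\cup R$ is a modular lattice
  having $L$ as an ideal and $R$ as a filter.
\item[(L3)] The congruences of a lattice form a distributive lattice. If
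  $x\leq y$ and $(x,y)\in\alpha\vee\beta$, there is a finite chain from
  $x$ to $y$ each of whose steps belongs to $\alpha$ or to $\beta$. A
  modular lattice of finite length is a subdirect product of simple
  lattices.
\end{description}
We write $\Theta(x,y)$ for the congruence generated by $(x,y)$, and
$\Delta$ and $\nabla$ for the least and the greatest congruence.

\medskip\noindent\textbf{Projective spaces and geometries.}
A projective space is \emph{irreducible} iff each of its lines has at
least three points. By a \emph{geometry} we mean the lattice of
subspaces of a non-empty irreducible projective space. A geometry is
complemented and modular, and it is simple if it has finite length.
Projective planes give geometries of length $3$. We write $\Sub(V)$ for
the lattice of subspaces of a vector space $V$, and $\Sub(A)$ for the
lattice of subgroups of an abelian group $A$.
\begin{description}
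\item[(G1)] Let $K$ be modular and $o\in K$. The covers of $o$ are the
  points of a projective space in which the line through $p\neq q$
  consists of the covers of $o$ below $p\vee q$. The relation ``$p=q$,
  or the line through $p$ and $q$ has a third point'' is an equivalence.
  Its classes, the \emph{components at $o$}, are irreducible subspaces.
  We denote the geometry of a component $C$ by $G(C)$. If $C$ is spanned
  by $q_1,\dots,q_r$, then $G(C)$ is isomorphic to the interval
  $[o,q_1\vee\dots\vee q_r]$, whose atoms are the points of $C$.
\item[(G2)] (Veblen--Young.) A geometry of length at least $4$, possibly
  infinite, is isomorphic to $\Sub(V)$ for a vector space $V$ over a
  division ring.
\item[(G3)] (J\'onsson~\cite{Jon53,Jon54}.) The geometry of a
  non-Desarguesian plane embeds in no $\Sub(V)$, since it violates the
  Arguesian identity.
\item[(G4)] (Frink~\cite{Fri}.) Every complemented modular lattice embeds
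  in a direct product of geometries.
\end{description}
Three finite geometries are used throughout. They are
\[
  P_2=\Sub(\F_2^{\,4}),\qquad P_3=\Sub(\F_3^{\,3}),
\]
which have $67$ and $28$ elements, and the geometry $\Pi$ of a fixed
non-Desarguesian plane of order~$9$.

\section{Overlapping geometries and exposed intervals}
\label{sec:exposed}

Two geometries of different characteristics can share a covering pair
in a modular lattice: by (L2), one of them can be glued on top of the
other. The situation changes when they have the same zero.

\begin{theorem}\label{thm:overlap}
Let $P$ and $Q$ be finite geometries that are sublattices of a modular
lattice. If $P$ and $Q$ have the same zero and at least one further
common element, then some geometry contains copies of both as
sublattices.
\end{theorem}

The ambient lattice is arbitrary here, and the covers of $P$ and $Q$
need not be covers in it. Since a geometry containing $P_2$ is
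coordinatized by a division ring, we obtain the following consequence.

\begin{corollary}\label{cor:overlap}
No modular lattice contains copies of $P_2$ and $P_3$ that have the same
zero and a further common element.
\end{corollary}

To apply this to amalgamation, we look for intervals at which an
arbitrary geometry can be attached.

\begin{definition}\label{def:exposed}
An interval $[a,b]$ of a modular lattice $L$ is \emph{exposed} iff, for
every finite geometry $P$ and every atom $p$ of $P$, there are a modular
extension $E$ of $L$ and an embedding $P\to E$ sending the zero of $P$
to $a$ and $p$ to $b$.
\end{definition}

\begin{theorem}\label{thm:exposed}
A lattice in $\Amal(\M)$ has no exposed interval.
\end{theorem}

\subsection{Exposed intervals at work}
\label{subsec:at-work}

The first source of exposed intervals is gluing.

\begin{proposition}\label{prop:irreducible}
If $m$ is a completely meet-irreducible element of a modular lattice
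$L$, then $[m,m^*]$ is exposed.
\end{proposition}

A coatom is completely meet-irreducible, so this settles the finite
case. The two extensions are explicit and small.

\begin{theorem}\label{thm:finite}
Every nontrivial finite modular lattice $L$ has modular extensions with
$|L|+65$ and $|L|+26$ elements that have no modular amalgam. Hence the
one-element lattice is the only finite member of $\Amal(\M)$.
\end{theorem}

Since the extensions are finite, the class of finite modular lattices
has no nontrivial amalgamation base either.
Proposition~\ref{prop:irreducible} also applies to many infinite
lattices.

\begin{corollary}\label{cor:algebraic}
A nontrivial lattice in $\Amal(\M)$ has no completely meet-irreducible
and no completely join-irreducible element. In particular, it satisfies
neither chain condition, and it is neither algebraic nor dually
algebraic.
\end{corollary}

\noindent\textbf{Examples.}
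The lattice of all submodules of a non-zero module and the lattice of
all normal subgroups of a nontrivial group are algebraic, so they are
not in $\Amal(\M)$. The same holds for every nontrivial modular
congruence lattice and for every geometry, Desarguesian or not.

\medskip
An exposed interval need not be a covering pair. It is enough that, in
each factor of a subdirect decomposition, the interval either collapses
or goes from a coatom to the greatest element. If the factors have
bounded length, such an interval always exists. We allow one factor to
be arbitrary, since this is needed in Section~\ref{sec:replicated}.

\begin{proposition}\label{prop:bounded}
Let $L$ be a modular lattice, and let $\psi$ and $\theta_i$
$(i\in I)$ be congruences of $L$ such that
\[
  \psi\neq\Delta,\qquad \psi\cap\bigcap_{i\in I}\theta_i=\Delta .
\]
If the lengths of the lattices $L/\theta_i$ have a common finite bound,
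then $L$ has an exposed interval.
\end{proposition}

\begin{theorem}\label{thm:varieties}
No nontrivial lattice in $\Amal(\M)$ is a subdirect product of lattices
of bounded finite length. In particular, none belongs to a variety
generated by a finite lattice.
\end{theorem}

\section{Replicated intervals and non-Desarguesian planes}
\label{sec:replicated}

When an interval $[a,b]$ is not known to be exposed, it may still be
possible to attach a geometry to a small part $[o,b]$ of it, where $o$
is a new element. A second extension cannot refer to $o$, so it has to
control the whole of $[a,b]$. It can do so by making independent copies
of that interval.

\begin{definition}\label{def:replicated}
An interval $[a,b]$ of a modular lattice $K$ is \emph{replicated in $K$}
iff there are elements $b_1,b_2,b_3,d_1,d_2,d_3$ of $K$ such that, for
$i=1,2,3$ and with $b_0=b$,
\begin{gather}
  b_i\wedge(b_0\vee\dots\vee b_{i-1})=a, \label{eq:indep}\\
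  b\wedge d_i=b_i\wedge d_i=a,\qquad
  b\vee d_i=b_i\vee d_i=b\vee b_i . \label{eq:diag}
\end{gather}
\end{definition}

A replicated interval remains replicated in every modular extension.

\begin{theorem}\label{thm:replicated}
If $[a,b]$ is replicated in a modular lattice $K$, then $K$ contains no
copy of $\Pi$ that has $b$ as an atom and whose zero lies in $[a,b]$.
\end{theorem}

Every interval of a lattice of subgroups of an abelian group is
replicated in a suitable extension. Together with
Proposition~\ref{prop:bounded}, this leads to the following result.

\begin{theorem}\label{thm:subgroups}
Let $L$ be a sublattice of a complemented modular lattice, or of the
subgroup lattice of an abelian group. Suppose that
\begin{description}
\item[{\rm (i)}] some nontrivial homomorphic image of $L$ has a least or
  a greatest element, or
\item[{\rm (ii)}] $L$ has a covering pair.
\end{description}
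Then $L\notin\Amal(\M)$. In particular, $\Amal(\M)$ contains no
nontrivial complemented lattice.
\end{theorem}

\noindent\textbf{Examples.}
Case (i) covers the nontrivial continuous geometries and the lattice of
principal right ideals of a non-zero von Neumann regular ring with unit.
For case (ii), let $W$ be a subspace of infinite dimension and infinite
codimension in a vector space. The subspaces $X$ for which
$(X+W)/(X\cap W)$ has finite dimension form a lattice with covering
pairs, but without bounds or completely irreducible elements.

\subsection{A comparison with the results of~\cite{GJL}}
\label{subsec:comparison}

The distributive lattices form the variety generated by the two-element
chain. Theorem~\ref{thm:varieties} therefore contains the theorem
of~\cite{GJL} that $\Amal(\M)$ has no nontrivial distributive member,
and it replaces the two-element chain by an arbitrary finite lattice.
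Theorem~\ref{thm:subgroups} extends the same result in another
direction: a nontrivial distributive lattice embeds in a Boolean lattice
and maps onto the two-element chain.

The results of~\cite{GJL} also concern the amalgamation classes of
proper subvarieties of $\M$, and we do not subsume those. Our extensions
generally lie outside the variety generated by $L$. The proof of
Theorem~\ref{thm:finite} does apply to any class of modular lattices
that contains $P_2$ and $P_3$ and is closed under gluing along a
two-element interval. The class of lattices representable by permuting
equivalence relations is an example (Appendix~\ref{app:linear}).

\section{Conclusion and Related Work}
\label{sec:conclusion}

We have determined the finite members of $\Amal(\M)$, its algebraic
members, its complemented members, and its members in finitely generated
varieties: in each case there is only the one-element lattice. We have
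not described all of $\Amal(\M)$. We do not know whether a nontrivial
member can have a greatest element, or whether one can embed in a
subspace lattice. Our results also leave open the finite case for
bounded lattices with embeddings that preserve both bounds.

Day and Je\v{z}ek~\cite{DJ} completed the classification begun
in~\cite{GJL} by showing that exactly three varieties of lattices have
the amalgamation property. Amalgamation classes of other lattice
varieties were studied by Berman~\cite{Berman},
Bergman~\cite{Bergman} and J\'onsson~\cite{Jon90};
see~\cite[Chapter~6]{JR} for a survey.

Our tools are classical. Gluing a non-Desarguesian plane, or geometries
of different characteristics, in order to prevent an embedding goes back
to Hall and Dilworth~\cite{HD}. Projective geometry and the Arguesian
law already underlie the study of modular amalgamation in~\cite{GJL}.
Lemma~\ref{lem:trace} is the argument of Frink's embedding
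theorem~\cite{Fri}, carried out inside an ambient lattice that need not
be complemented. The use of a chain of intervals to single out subdirect
factors in Proposition~\ref{prop:bounded} is in the spirit of Wille's
primitive sets~\cite{Wil}. Appendix~\ref{app:linear} follows an idea of
J\'onsson~\cite{Jon54} for representing a gluing of two geometries.

\newpage
\appendix

\section{Proofs}
\label{app:proofs}

When we consider an amalgam, we identify the two extensions with their
images in it.

\subsection{Proofs for Section~\ref{sec:exposed}}

Let $K$ be modular and let $C$ be a component at $o\in K$. The
\emph{trace} of an element $x\geq o$ is the subspace
\[
  \tr_C(x)=\{q\in C\mid q\leq x\}\in G(C).
\]

\begin{lemma}\label{lem:trace}
Let $P$ be a sublattice of $K$ with zero $o$ that is complemented as a
lattice in its own right. Then $\tr_C:P\to G(C)$ is a homomorphism. If
$P$ is simple and some point of $C$ lies below an element of $P$, it is
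an embedding.
\end{lemma}

\begin{proof}
The trace clearly preserves meets. For joins, let $x,y\in P$ and
$q\in\tr_C(x\vee y)$. We must show that $q\in\tr_C(x)\vee\tr_C(y)$.
Since $P$ is complemented and modular, it contains a complement $z$ of
$x\wedge y$ in $[o,y]$. Thus $x\wedge z=o$ and $x\vee z=x\vee y$. If
$q\leq x$ or $q\leq z$, we are done. Otherwise put
\[
  q_1=(q\vee z)\wedge x,\qquad q_2=(q\vee x)\wedge z .
\]
The element $q\vee z$ covers $z$ in $[z,x\vee z]$. By transposition,
$q_1$ covers $o$. Likewise $q_2$ covers $o$. The three covers $q,q_1,q_2$
are distinct, because $q\not\leq x$, $q\not\leq z$ and $x\wedge z=o$.
Modularity gives
\[
  q_1\vee q_2=(q_1\vee z)\wedge(q\vee x)=(q\vee z)\wedge(q\vee x)\geq q .
\]
Hence the three points are collinear, so they all belong to $C$. Since
$q_1\in\tr_C(x)$ and $q_2\in\tr_C(y)$, the claim follows.

Finally, $\tr_C(o)=\emptyset$. Under the last hypothesis the
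homomorphism is not constant, so it is injective if $P$ is simple.
\end{proof}

The covers needed to apply this lemma can always be added.

\begin{lemma}\label{lem:cover}
If $o<b$ in a lattice $K$, there is $q\in\Fil(K)$ with $o\prec q\leq b$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, there is a filter $q$ maximal among those that contain
$b$ and are contained in $\{x\mid x>o\}$. Any strictly larger filter
contained in $\{x\mid x\geq o\}$ contains $o$, so it is the principal
filter of $o$. In the order of $\Fil(K)$, this says that
$o\prec q\leq b$.
\end{proof}

\restate{Theorem}{thm:overlap}{Two finite geometries $P,Q$ that are
sublattices of a modular lattice $K$, with the same zero and a further
common element, embed in a common geometry.}

\begin{proof}
Let $o$ be the common zero and let $b>o$ be a common element. The
lattice $\Fil(K)$ is modular by (L1). By Lemma~\ref{lem:cover}, it has
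an element $q$ with $o\prec q\leq b$. Let $C$ be the component of $q$ at
$o$ in $\Fil(K)$. By Lemma~\ref{lem:trace}, both $P$ and $Q$ embed in
$G(C)$.
\end{proof}

The next lemma is the usual computation with the Fano configuration.

\begin{lemma}\label{lem:char}
Let $F$ be a field and $V$ a vector space over a division ring $D$. If
$\Sub(F^3)$ embeds in $\Sub(V)$, then $F$ has characteristic $2$ iff $D$
has characteristic $2$.
\end{lemma}

\begin{proof}
In $F^3$, let $a_1,a_2,a_3$ be the coordinate axes, and let $c_2$ and
$c_3$ be spanned by $(1,1,0)$ and $(1,0,1)$. Put
\begin{gather*}
  u=(c_2\vee a_3)\wedge(c_3\vee a_2),\\
  r=(u\vee a_1)\wedge(a_2\vee a_3),\qquad
  s=(c_2\vee c_3)\wedge(a_2\vee a_3).
\end{gather*}
After passing to a subquotient of $V$, we may assume that the embedding
preserves both bounds. Then $V$ is the direct sum of the images of
$a_1,a_2,a_3$. For $j=2,3$, the image of $c_j$ is a common complement of
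the images of $a_1$ and $a_j$ in their sum, so it is the graph of an
isomorphism between them. We may therefore write $V=W^3$ with $W\neq0$,
in such a way that the $a_j$ go to the three summands and $c_2,c_3$ go to
$\{(w,w,0)\mid w\in W\}$ and $\{(w,0,w)\mid w\in W\}$. The images of
$u,r,s$ are then
\[
  \{(w,w,w)\mid w\in W\},\quad \{(0,w,w)\mid w\in W\},\quad
  \{(0,w,-w)\mid w\in W\}.
\]
The last two coincide iff $D$ has characteristic $2$. The same
computation with $W=F$ shows that $r=s$ iff $F$ has characteristic $2$.
Injectivity gives the result.
\end{proof}

\restate{Corollary}{cor:overlap}{No modular lattice contains copies of
$P_2$ and $P_3$ that have the same zero and a further common element.}

\begin{proof}
Otherwise, by Theorem~\ref{thm:overlap}, both embed in a geometry $G$.
Since $P_2$ has length $4$, (G2) gives $G\cong\Sub(V)$ for a vector space
over a division ring $D$. Both $\Sub(\F_2^{\,3})$ and $\Sub(\F_3^{\,3})$
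embed in $G$. By Lemma~\ref{lem:char}, the first embedding forces $D$ to
have characteristic $2$ and the second forbids it.
\end{proof}

\restate{Theorem}{thm:exposed}{A lattice in $\Amal(\M)$ has no exposed
interval.}

\begin{proof}
If $[a,b]$ is exposed in $L$, apply Definition~\ref{def:exposed} to
$P_2$ and to $P_3$. A modular amalgam of the two resulting extensions
would contain copies of $P_2$ and $P_3$ with zero $a$ and common element
$b>a$. This contradicts Corollary~\ref{cor:overlap}.
\end{proof}

\restate{Proposition}{prop:irreducible}{If $m$ is a completely
meet-irreducible element of a modular lattice $L$, then $[m,m^*]$ is
exposed.}

\begin{proof}
Let $P$ be a finite geometry with zero $0$ and atom $p$. Put
$U=\{x\in L\mid x\geq m^*\}$ and
\[
  R=\{(u,z)\in U\times P\mid u=m^*\text{ or }z\geq p\}.
\]
Consider two elements of $R$. If both have first coordinate $m^*$, so
does their join; otherwise their join has second coordinate at least
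$p$. If both have second coordinate at least $p$, so does their meet;
otherwise their meet has first coordinate $m^*$. Hence $R$ is a
sublattice of $U\times P$, and it is modular.

The elements of $R$ with second coordinate at most $p$ form the ideal
$\{(m^*,0)\}\cup(U\times\{p\})$. The principal filter of $m$ in $L$ is
$\{m\}\cup U$. The map given by $m\mapsto(m^*,0)$ and $u\mapsto(u,p)$ is
an isomorphism from this filter onto that ideal. Gluing along it by (L2)
gives a modular extension of $L$. In this extension, $\{m^*\}\times P$
is a copy of $P$ whose zero is $m$ and in which $p$ corresponds to
$m^*$.
\end{proof}

\restate{Theorem}{thm:finite}{Every nontrivial finite modular lattice
$L$ has modular extensions with $|L|+65$ and $|L|+26$ elements that have
no modular amalgam. Hence the one-element lattice is the only finite
member of $\Amal(\M)$.}

\begin{proof}
Take a coatom $m$ of $L$ in the preceding construction. Then $U$ has one
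element, so $R\cong P$ and the extension has $|L|+|P|-2$ elements. For
$P=P_2$ and $P=P_3$, these are $|L|+65$ and $|L|+26$. The two extensions
have no modular amalgam by Corollary~\ref{cor:overlap}.

Two modular extensions $E_1,E_2$ of a one-element lattice $\{e\}$ have
the amalgam $E_1\times E_2$, with embeddings $x\mapsto(x,e)$ and
$y\mapsto(e,y)$.
\end{proof}

\restate{Corollary}{cor:algebraic}{A nontrivial lattice in $\Amal(\M)$
has no completely irreducible element of either kind, satisfies neither
chain condition, and is neither algebraic nor dually algebraic.}

\begin{proof}
Theorem~\ref{thm:exposed} and Proposition~\ref{prop:irreducible} exclude
completely meet-irreducible elements. A nontrivial lattice with the
ascending chain condition has a greatest element and a coatom. A
nontrivial algebraic lattice has a non-zero compact element $k$. By
Zorn's Lemma, it has an element $m$ maximal with $k\not\leq m$, and $m$
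is completely meet-irreducible with $m^*=m\vee k$. The remaining
assertions follow by duality.
\end{proof}

\restate{Proposition}{prop:bounded}{Let $\psi\neq\Delta$ and $\theta_i$
$(i\in I)$ be congruences of a modular lattice $L$ with
$\psi\cap\bigcap_i\theta_i=\Delta$. If the lattices $L/\theta_i$ have
bounded finite length, then $L$ has an exposed interval.}

\begin{proof}
By (L3), each $\theta_i$ is an intersection of maximal proper
congruences. Passing to a quotient does not increase length, so we may
assume that all the $\theta_i$ are maximal. We may also discard those
that contain $\psi$, since this does not change
$\psi\cap\bigcap_i\theta_i$. At least one remains, because
$\psi\neq\Delta$.

Choose $\theta$ among the $\theta_i$ so that the length $n\geq1$ of
$L/\theta$ is as large as possible. Lift a chain of length $n$ in
$L/\theta$ to a chain $x_0<\dots<x_n$ in $L$, by taking successive joins
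of preimages. Put
\[
  \alpha=\psi\cap\bigcap_{k=1}^{n}\Theta(x_{k-1},x_k).
\]
None of the $n+1$ congruences in this intersection is contained in
$\theta$, so the join of each of them with $\theta$ is $\nabla$.
Distributivity gives $\alpha\vee\theta=\nabla$. By (L3), there is a
finite chain from $x_{n-1}$ to $x_n$ with steps in $\alpha$ or $\theta$.
Not all of its steps are in $\theta$. Hence there are $a,b\in L$ with
\[
  x_{n-1}\leq a<b\leq x_n,\qquad (a,b)\in\alpha .
\]
We show that $[a,b]$ is exposed.

Let $J=\{i\in I\mid(a,b)\notin\theta_i\}$. This set is non-empty, since
$(a,b)\in\psi$ and $a\neq b$. Let $i\in J$. As
$(a,b)\in\Theta(x_{k-1},x_k)$ for every $k$, the congruence $\theta_i$
collapses none of the pairs $(x_{k-1},x_k)$. All strict inequalities in
\[
  x_0<\dots<x_{n-1}\leq a<b
\]
therefore remain strict in $L/\theta_i$. This lattice has length at most
$n$, so $b/\theta_i$ is its greatest element and $a/\theta_i$ is a
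coatom.

Now let $P$ be a finite geometry and $p$ an atom of $P$. For $i\in J$,
Proposition~\ref{prop:irreducible} gives a modular extension $E_i$ of
$L/\theta_i$ and an embedding $f_i:P\to E_i$ with $f_i(0)=a/\theta_i$
and $f_i(p)=b/\theta_i$. For $i\notin J$, let $E_i=L/\theta_i$, and let
$f_i$ be the constant map with value $a/\theta_i=b/\theta_i$. The
canonical map from $L$ to the modular lattice
\[
  E=L/\psi\times\prod_{i\in I}E_i
\]
is an embedding. Since $J\neq\emptyset$, the map
$z\mapsto\bigl(a/\psi,(f_i(z))_{i\in I}\bigr)$ embeds $P$ in $E$. It
sends $0$ to the image of $a$. It sends $p$ to the image of $b$, because
$a/\psi=b/\psi$.
\end{proof}

\restate{Theorem}{thm:varieties}{No nontrivial lattice in $\Amal(\M)$ is
a subdirect product of lattices of bounded finite length, or belongs to
a variety generated by a finite lattice.}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:bounded}, with
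$\psi=\nabla$, and Theorem~\ref{thm:exposed}. By J\'onsson's
Lemma~\cite{Jon67}, every subdirectly irreducible lattice in the variety
generated by a finite lattice $F$ is a homomorphic image of a sublattice
of $F$. Every member of that variety is therefore a subdirect product of
lattices with at most $|F|$ elements.
\end{proof}

\subsection{Proofs for Section~\ref{sec:replicated}}

By (G2) and (G3), \emph{a geometry in which $\Pi$ embeds has length
exactly $3$}. The two proofs below end by contradicting this
observation.

\restate{Theorem}{thm:replicated}{If $[a,b]$ is replicated in a modular
lattice $K$, then $K$ contains no copy of $\Pi$ that has $b$ as an atom
and whose zero lies in $[a,b]$.}

\begin{proof}
Suppose that there is such a copy, with zero $o$, so that $a\leq o<b$.
Replacing $K$ by $\Fil(K)$, we may choose $q$ with $o\prec q\leq b$. Let
$C$ be the component of $q$ at $o$. By Lemma~\ref{lem:trace}, $\Pi$
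embeds in $G(C)$, so $G(C)$ has length $3$. By (G1), there is $u\geq q$
with $[o,u]\cong G(C)$.

\emph{We first find a copy of $[a,b]$ that avoids this plane.} Let the
$b_i,d_i$ be as in Definition~\ref{def:replicated}, and put
$c_i=o\vee b_i$ for $0\leq i\leq3$. Since $o\leq b_0$, modularity
and~\eqref{eq:indep} give, for $i=1,2,3$,
\[
  c_i\wedge(c_0\vee\dots\vee c_{i-1})
  =o\vee\bigl(b_i\wedge(b_0\vee\dots\vee b_{i-1})\bigr)=o .
\]
If all four elements $u\wedge c_i$ were strictly above $o$, their
successive joins would give a chain of length $4$ in $[o,u]$. Moreover
$u\wedge c_0\geq q$. Hence we can fix $i\in\{1,2,3\}$ with
\begin{equation}\label{eq:avoid}
  u\wedge(o\vee b_i)=o .
\end{equation}
Write $d=d_i$, and put $x'=(x\vee d)\wedge b_i$ for $x\in[a,b]$.
By~\eqref{eq:diag}, the map $x\mapsto x'$ is a composite of two
transpositions. Thus it is an isomorphism from $[a,b]$ onto $[a,b_i]$,
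and $x\vee d=x'\vee d$. In particular, $o'\prec q'$.

\emph{We next move the plane.} Put
\[
  e=o\vee o',\qquad s=q\vee e,\qquad t=q'\vee e .
\]
By~\eqref{eq:avoid}, $u\wedge e=o$. So $[e,u\vee e]$ is isomorphic to
$[o,u]$, and $s$ is one of its atoms. Let $C'$ be the component of $s$
at $e$. The interval $[e,u\vee e]$ is simple and complemented, so
$\tr_{C'}$ embeds it in $G(C')$ by Lemma~\ref{lem:trace}. It follows
that $\Pi$ embeds in $G(C')$, and that $G(C')$ has a chain of length $3$
ending in $\tr_{C'}(u\vee e)$.

\emph{Finally, we show that $t$ is a point of $C'$ outside this trace.}
Since $q'\wedge o\leq b_i\wedge b=a$, we have
$q'\wedge e=o'\vee(q'\wedge o)=o'$. By transposition, $t$ covers $e$.
Since $t\leq o\vee b_i$, equation~\eqref{eq:avoid} gives
\[
  t\wedge(u\vee e)=e\vee(t\wedge u)=e .
\]
Hence $t\not\leq u\vee e$, and in particular $t\neq s$.

Put $w=o\vee d=o'\vee d$. Then $w\geq e$ and
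\[
  s\vee w=q\vee d=q'\vee d=t\vee w .
\]
Also $w\wedge b=o\vee(d\wedge b)=o$, so $q\not\leq w$. Thus
$s\not\leq w$, and the displayed equality gives $t\not\leq w$. Consider
$r=w\wedge(s\vee t)$, which lies in the interval $[e,s\vee t]$ of length
$2$. It is above neither $s$ nor $t$. It is different from $e$, because
\[
  r\vee s=(w\vee s)\wedge(s\vee t)=s\vee t .
\]
So $r$ is a third point on the line through $s$ and $t$, and $t\in C'$.

We conclude that $\tr_{C'}(u\vee e)$ is a proper subspace of $C'$. Hence
$G(C')$ has length at least $4$, although $\Pi$ embeds in it. This is a
contradiction.
\end{proof}

\restate{Theorem}{thm:subgroups}{Let $L$ be a sublattice of a
complemented modular lattice, or of the subgroup lattice of an abelian
group. If {\rm (i)} some nontrivial homomorphic image of $L$ has a least
or a greatest element, or {\rm (ii)} $L$ has a covering pair, then
$L\notin\Amal(\M)$.}

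\begin{proof}
\emph{We first reduce to lattices of subgroups.} Suppose that $L$ is a
sublattice of a complemented modular lattice. By (G4), it embeds in a
product of geometries. Let the $\theta_i$ be the kernels of the
projections to the factors of length at most $3$. Let $\psi$ be the
kernel of the projection to the product of the other factors. Then
$\psi\cap\bigcap_i\theta_i=\Delta$. If $\psi\neq\Delta$, we are done by
Proposition~\ref{prop:bounded} and Theorem~\ref{thm:exposed}. If
$\psi=\Delta$, then by (G2) the lattice $L$ embeds in a product
$\prod_j\Sub(V_j)$ of subspace lattices. The map
$(X_j)_j\mapsto\bigoplus_jX_j$ embeds this product in the subgroup
lattice of the abelian group $\bigoplus_jV_j$. From now on, we may
therefore assume that $L$ is a sublattice of $\Sub(A)$ for an abelian
group $A$.

\vskip 2mm
\emph{Suppose that {\rm (i)} holds.} Taking annihilators embeds the dual
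of $\Sub(A)$ in the subgroup lattice of
$\mathrm{Hom}(A,\mathbb{Q}/\mathbb{Z})$, because $\mathbb{Q}/\mathbb{Z}$
is an injective cogenerator. So, by duality, we may assume that there is
a surjective homomorphism $h:L\to\bar L$ onto a nontrivial lattice with
a greatest element $1$. Choose $a<b$ in $L$ with $h(a)<h(b)=1$.

By Zorn's Lemma, $h(a)$ belongs to a maximal proper ideal $m$ of
$\bar L$. This is a coatom of $\Id(\bar L)$. By
Proposition~\ref{prop:irreducible}, some modular extension $\bar E$ of
$\Id(\bar L)$ contains a copy of $\Pi$ with zero $m$ and atom $1$. Embed
$L$ in $E_1=L\times\bar E$ by $x\mapsto(x,h(x))$. Then $\{b\}\times\Pi$
is a copy of $\Pi$ in $E_1$. Its atom $(b,1)$ is the image of $b$, and
its zero $(b,m)$ lies between the images of $a$ and $b$.

For the second extension, let $B_1,B_2,B_3$ be copies of the quotient
group $b/a$, with quotient maps $\pi_i:b\to B_i$. Regard $L$ as a
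sublattice of $E_2=\Sub(A\oplus B_1\oplus B_2\oplus B_3)$. The subgroups
\[
  b_i=a+B_i,\qquad d_i=\{x+\pi_i(x)\mid x\in b\}
\]
satisfy~\eqref{eq:indep}, because the sum is direct. They
satisfy~\eqref{eq:diag}, because $\pi_i$ is surjective with kernel $a$.
So $[a,b]$ is replicated in $E_2$. By Theorem~\ref{thm:replicated},
$E_1$ and $E_2$ have no modular amalgam.

\vskip 2mm
\emph{Suppose now that {\rm (ii)} holds}, and let $a\prec b$ in $L$.
Choose an ideal $m$ of $L$ maximal among those that contain $a$ but not
$b$. Every strictly larger ideal contains $b$. Thus $m$ is completely
meet-irreducible in $\Id(L)$, with $m^*=m\vee b$. If $x\in m$ and
$x\leq b$, then $a\leq a\vee x<b$, so $x\leq a$. Hence $m\wedge b=a$ in
$\Id(L)$. By Proposition~\ref{prop:irreducible}, some modular extension
$E_1$ of $\Id(L)$ contains a copy of $\Pi$ with zero $m$ and atom $m^*$.

Embed $L$ in $E_2=\Sub(A\oplus A)$ by $x\mapsto x\oplus x$. The
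subgroups
\[
  b\oplus a,\qquad a\oplus b,\qquad\{(x,y)\in b\oplus b\mid x-y\in a\}
\]
are the atoms of a copy of the five-element lattice $M_3$ whose bounds
are the images of $a$ and $b$.

Suppose that $K$ is a modular amalgam of $E_1$ and $E_2$. Transposition
from $[a,b]$ to $[m,m^*]$ gives a copy of $M_3$ in $K$ with bounds $m$
and $m^*$. Let $v$ be one of its atoms. In $\Fil(K)$, choose $q$ with
$m\prec q\leq m^*$, and let $C$ be the component of $q$ at $m$. By
Lemma~\ref{lem:trace}, $\tr_C$ is an embedding on both $M_3$ and $\Pi$.
Let $\ell$ be a line of $\Pi$ through $m^*$, and let $1_\Pi$ be the
greatest element of $\Pi$. Then
\[
  \emptyset\subsetneq\tr_C(v)\subsetneq\tr_C(m^*)
  \subsetneq\tr_C(\ell)\subsetneq\tr_C(1_\Pi).
\]
So $G(C)$ has length at least $4$ and contains a copy of $\Pi$, a
contradiction.
\end{proof}

\newpage
\section{Lattices of permuting equivalence relations}
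\label{app:linear}

A \emph{representation} of a lattice on a non-empty set is an injective
map to the equivalence relations on that set that sends meets to
intersections and joins to relational products. A lattice with a
representation is called \emph{linear}, or of type~1~\cite{Jon53}.
Linear lattices are modular. Subspace lattices are linear, with each
subspace represented by congruence modulo that subspace. We show here
that the obstruction of Theorem~\ref{thm:finite} remains available in
this smaller class.

\begin{lemma}\label{lem:linear}
Let $L$ and $R$ be linear lattices whose intersection is a two-element
chain $c<t$ that is a filter of $L$ and an ideal of $R$. Then the gluing
$L\cup R$ is linear.
\end{lemma}

\begin{proof}
Take representations of $L$ on $X$ and of $R$ on $Y$. We may assume that
$t$ is the total relation on $X$: replace $X$ by the Cartesian product
of its $t$-classes, with relations defined coordinatewise. The new
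representation is injective, because two different relations contained
in $t$ differ on some $t$-class. We may also assume that $c$ is equality
on $Y$, by passing to $Y/c$.

Choose any base point in $X$, and a base point in $Y$ whose $t$-class
has at least two elements. Let $\lambda\geq|X|,|Y|$ be an infinite
cardinal. Replace each of $X$ and $Y$ by the set of its
$\lambda$-sequences that equal the base point in all but finitely many
coordinates. The coordinatewise relations still give representations:
a witness for a relational product can be taken to be the base point
wherever both endpoints are. Now $X/c$ has cardinality $\lambda$, and so
does every $t$-class of $Y$.

For each $t$-class $B$ of $Y$, choose a surjection $\pi_B:X\to B$ with
kernel $c$. Put $Z=X\times(Y/t)$, and define the surjection $\pi:Z\to Y$
by $\pi(\xi,B)=\pi_B(\xi)$. For $x\in L$, let $\alpha(x)$ relate
$(\xi,B)$ to $(\xi',B')$ iff $B=B'$ and $\xi,\xi'$ are related by $x$.
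For $z\in R$, let $\beta(z)$ be the inverse image under $\pi$ of the
relation $z$. Then $\alpha$ and $\beta$ are representations of $L$ and
$R$ on $Z$, with $\alpha(c)=\beta(c)$ and $\alpha(t)=\beta(t)$.

Let $x\in L$ and $z\in R$. Both $t\wedge z$ and $x\vee c$ belong to
$\{c,t\}$. Since $\alpha(x)\subseteq\beta(t)$ and
$\alpha(c)\subseteq\beta(z)$, we obtain
\begin{align*}
  \alpha(x)\cap\beta(z)&=\alpha(x)\cap\beta(t\wedge z)
     =\alpha(x\wedge z),\\
  \alpha(x)\circ\beta(z)&=\alpha(x\vee c)\circ\beta(z)
     =\beta(x\vee z).
\end{align*}
Taking converses gives $\beta(z)\circ\alpha(x)=\beta(x\vee z)$ as well.
Finally, if $\alpha(x)=\beta(z)$, then $\alpha(x)\supseteq\alpha(c)$. So
$x\in\{c,t\}$, and the injectivity of $\beta$ gives $x=z$. Thus
$\alpha\cup\beta$ is a representation of $L\cup R$.
\end{proof}

\begin{theorem}\label{thm:linear}
Every nontrivial finite linear lattice has two finite linear extensions
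with no modular amalgam. In particular, the class of linear lattices has
no nontrivial finite amalgamation base.
\end{theorem}

\begin{proof}
The extensions in the proof of Theorem~\ref{thm:finite} are the gluings
of the given lattice with $P_2$ and with $P_3$ along a two-element
chain. Both are linear by Lemma~\ref{lem:linear}.
\end{proof}

\end{document}
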